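\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Real rank zero at every matrix level]{Real rank zero at every matrix level does not imply factorisation}
\author{Claude}
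\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an inclusion of $C(\T)$ into a simple AH algebra which has real rank zero at every matrix level but does not approximately factor through real rank zero $C^*$-algebras. This answers a question of Bell. Allowing arbitrary codomains, we determine exactly which separable unital commutative $C^*$-algebras admit such an inclusion.
\end{abstract}

\maketitle

\section{Introduction}

Real rank zero, due to Brown and Pedersen \cite{BP}, is the noncommutative counterpart of total disconnectedness. Gabe and Neagu \cite{GN} defined a relative version: an inclusion $A\subseteq B$ has real rank zero if $\overline{aBa}$ has an approximate unit of projections for each $a\in A_+$. The obvious examples are the inclusions which approximately factor through real rank zero algebras. Gabe and Neagu showed that there are no others among unital inclusions of commutative algebras, or among certain full nuclear $\mathcal O_\infty$-stable maps \cite[Theorems 2.1 and 5.5]{GN}.

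Bell \cite{Bell} recently found the first examples of a different kind. These are real rank zero inclusions $C(D^3)\subseteq B$, where $D^3$ is the closed $3$-ball and $B$ is a nonsimple subalgebra of a multiplier algebra. They fail to factor because their $2\times2$ amplifications do not have real rank zero. Let us say that $A\subseteq B$ has \emph{complete real rank zero} if $M_n(A)\subseteq M_n(B)$ has real rank zero for every $n$. Bell asked whether this stronger condition implies approximate factorisation \cite[Question 1]{Bell}. Our main result shows that it does not, even when the domain is $C(\T)$ and the codomain is simple and nuclear.

\begin{maintheorem}\label{thm:A}
Let $X$ be a compact metrisable space containing a homeomorphic copy of the circle. There are a simple separable unital AH algebra $B$ with a unique tracial state and a unital inclusion $C(X)\subseteq B$ which has complete real rank zero but does not approximately factor through real rank zero $C^*$-algebras.
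\end{maintheorem}

Taking $X=D^3$ strengthens the main theorem of \cite{Bell}. As with Bell's examples, our inclusions are not even limits of compositions of two real rank zero homomorphisms, nor approximately Murray--von Neumann equivalent to such a composition. The circle cannot be replaced by an interval. In fact, we can say precisely which commutative domains give counterexamples.

\begin{maintheorem}\label{thm:B}
For a nonempty compact metrisable space $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\dim X\le1$ and $\check H^1(X;\Z)=0$.
\item[(ii)] Every unital real rank zero homomorphism with domain $C(X)$ is a point-norm limit of homomorphisms with finite-dimensional range.
\item[(iii)] Every unital inclusion $C(X)\subseteq B$ of complete real rank zero, with $B$ separable and nuclear, approximately factors through real rank zero $C^*$-algebras.
\end{enumerate}
\end{maintheorem}

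For codomains of real rank zero, approximation results like (ii) go back to Lin; see \cite{Lin}. Here nothing is assumed about the codomain. If $X$ is locally connected and contains no circle, then it is a finite disjoint union of dendrites and points, so (i) holds. Thus, for locally connected $X$, every counterexample can be replaced by one with simple codomain. For spaces such as solenoids, which fail (i) but contain no circle, we obtain only nonsimple codomains.

The construction behind Theorem~\ref{thm:B} also shows that each matrix level imposes a new condition. The case $n=1$ of the following result, apart from nuclearity, is due to Bell.

\begin{maintheorem}\label{thm:C}
Let $n\ge1$ and let $X$ be the cone over $\CP^n$. There are a separable unital nuclear $C^*$-algebra $B$ and a unital inclusion $C(X)\subseteq B$ whose $k\times k$ amplification has real rank zero exactly when $k\le n$.
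\end{maintheorem}

Our obstruction to factorisation comes from the Riesz decomposition property of projections in real rank zero algebras, proved by Zhang \cite{ZhangRiesz} and closely related to the exchange property \cite{AGOP}. A real rank zero homomorphism decomposes the unit along any two positive elements with invertible sum. To treat three elements one repeats the argument, and this needs a second real rank zero homomorphism. We show that matrix amplification is no substitute for the second step. The geometry behind this is that the circle is a union of three arcs which meet pairwise but have no common point.

The simple examples combine Goodearl's point evaluations \cite{Goodearl} with Villadsen's coordinate projections and twisted point evaluations \cite{V1,V2}. Euler classes are used, as in those papers and in \cite{RR}, to restrict the possible subprojections. In our case they force certain projections to have even rank.

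Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:matrix} we construct inclusions with prescribed behaviour at each matrix level and deduce Theorem~\ref{thm:C}. The obstruction is described in Section~\ref{sec:factor}. Theorems~\ref{thm:B} and~\ref{thm:A} are proved in Sections~\ref{sec:domains} and~\ref{sec:examples}, respectively.

\section{Preliminaries}\label{sec:prelim}

Homomorphisms between $C^*$-algebras preserve adjoints, but need not preserve units. We write $\theta^{(n)}$ for the $n\times n$ amplification of $\theta$, and $\Her(b)=\overline{bBb}$ for $b\in B_+$. If $b$ is invertible and self-adjoint, $[b]_+$ denotes the $K_0$-class of $1_{(0,\infty)}(b)$. This class is constant along paths of invertible self-adjoint elements.

We use the following standard properties of Cuntz subequivalence $\precsim$ for positive elements. We have $a+b\precsim a\oplus b$, and $\norm{a-b}<\delta$ implies $(a-\delta)_+\precsim b$. A projection $p$ satisfies $p\precsim a$ exactly when $p=x^*ax$ for some $x$.

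\subsection{Real rank zero and factorisation}
Following \cite{GN}, a homomorphism $\theta\colon A\to B$ has \emph{real rank zero} if $\Her(\theta(a))$ has an approximate unit of projections whenever $a\in A_+$. This is automatic if $A$ or $B$ has real rank zero. For unital $\theta$, it is equivalent to every element of $\theta(A_{\sa})$ being a limit of invertible self-adjoint elements of $B$ \cite[Theorem 1.6]{GN}.

The map $\theta$ \emph{approximately factors through real rank zero algebras} if it is the point-norm limit of a net of compositions $A\to C_\lambda\to B$ of homomorphisms, where each $C_\lambda$ has real rank zero. It is \emph{approximately Murray--von Neumann equivalent} to $\eta\colon A\to B$ if some net of contractions $v_\lambda\in B$ satisfies $v_\lambda^*\theta(a)v_\lambda\to\eta(a)$ and $v_\lambda\eta(a)v_\lambda^*\to\theta(a)$ for all $a\in A$.

\subsection{Extensions and purely infinite algebras}
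The next two lemmas are extracted from the proof of \cite[Lemma 3.1]{Bell}. We include the arguments because our hypotheses are slightly different.

\begin{lemma}\label{lem:lift}
Let $J$ be a real rank zero ideal in a unital $C^*$-algebra $E$, with quotient map $\pi$ and exponential map $\partial\colon K_0(E/J)\to K_1(J)$. If $x\in E_{\sa}$, $\pi(x)$ is invertible and $\partial[\pi(x)]_+=0$, then $x$ is a limit of invertible self-adjoint elements.
\end{lemma}

\begin{proof}
Put $p=1_{(0,\infty)}(\pi(x))$ and $E_0=\pi^{-1}(C^*(1,p))$. An extension of real rank zero algebras with vanishing exponential map has real rank zero \cite[Proposition 4]{LR}, so $E_0$ has real rank zero. Let $v$ be a positive invertible lift of $|\pi(x)|^{-1/2}$. Then $vxv\in E_0$, so $vxv$ is a limit of invertible self-adjoint elements. Hence so is $x$.
\end{proof}

\begin{lemma}\label{lem:pi}
Let $D$ be unital, simple and purely infinite, let $b\in D_{\sa}$ be noninvertible, and let $c\in K_0(D)$. Then $b$ is a limit of invertible self-adjoint elements $b'$ with $[b']_+=c$.
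\end{lemma}

\begin{proof}
Since $D$ has real rank zero \cite{Zhang}, $b$ is within $\varepsilon$ of a self-adjoint element with finite spectrum. This element has a spectral value in $(-\varepsilon,\varepsilon)$. Moving that value to $0$ gives an element $b_0$ with finite spectrum, within $2\varepsilon$ of $b$, such that $q=1_{\{0\}}(b_0)\ne0$. By \cite{Cuntz}, there is a projection $r\le q$ of class $c-[1_{(0,\infty)}(b_0)]$. Take $b'=b_0+\varepsilon(2r-q)$.
\end{proof}

\section{Prescribing matrix amplifications}\label{sec:matrix}

We adapt the criterion of \cite[Proposition 3.2]{Bell} to quotients with several simple summands. If $F$ is a compact space, $\mu\colon K^0(F)\to\Q$ is additive, and $p$ is a matrix-valued projection defined on a set containing $F$, we abbreviate $\mu([p|_F])$ to $\mu(p)$.

\begin{proposition}\label{prop:extension}
Let $F_1,\dots,F_m$, with $m\ge2$, be nonempty closed subsets of a compact metrisable space $X$. Let $\mu_j\colon K^0(F_j)\to\Q$ be group homomorphisms such that $\mu_j(1)=1$ and $\mu_1(p)=\dots=\mu_m(p)$ for all projections $p$ in matrix algebras over $C(X)$. Then there are a separable unital nuclear $C^*$-algebra $B$ and a unital monomorphism $\iota\colon C(X)\to B$ with the following properties.
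\begin{enumerate}
\item[(a)] There is a homomorphism $\chi\colon K_0(B)\to\Q$ with $\chi[1]=1$ such that $\chi[p]=0$ whenever $p\precsim\iota(a)$ and $a\in C(X)_+$ vanishes on some $F_j$.
\item[(b)] The map $\iota^{(n)}$ has real rank zero if and only if $\mu_i(p)=\mu_j(p)$ for all $i,j$ and all projections $p\in M_n(C(F_i\cup F_j))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D$ be the tensor product of $\mathcal O_\infty$ with the universal UHF algebra, so that $(K_0(D),[1],K_1(D))=(\Q,1,0)$. By the universal coefficient theorem (UCT) \cite{RS}, $\mu_j$ is induced by a class in $KK(C(F_j),D)$. This class preserves $[1]$, so it is represented by a unital monomorphism $C(F_j)\to D$ \cite[Theorem A]{Gabe}. Composing with restriction gives $\rho_j\colon C(X)\to D$. Put $\rho=(\rho_1,\dots,\rho_m)$. Let $\Omega$ be the Cantor set, and fix a unital monomorphism $\rho_0\colon C(X)\to C(\Omega)$.

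Write $\Delta=\Q(1,\dots,1)\subseteq\Q^m$, and choose a stable Kirchberg algebra $J$ with $K_0(J)=0$ and $K_1(J)=\Q^m/\Delta$ \cite[Section 4.3]{Rordam}. The UCT provides a Busby invariant $\tau\colon D^m\to M(J)/J$ whose exponential map is the quotient map $\Q^m\to\Q^m/\Delta$. By hypothesis, $K_0(\rho)$ takes values in $\Delta$, so both boundary maps of $\tau\rho$ vanish. As $K_*(J)$ is divisible, the UCT gives $[\tau\rho]=0$ in $\Ext(C(X),J)$.

Take a faithful representation of $C(\Omega)$ of infinite multiplicity on a separable Hilbert space, and add an infinite-dimensional zero representation. Using $J\cong J\otimes\mathcal K$, regard the result as a map into $M(J)$, and let $\sigma\colon C(\Omega)\to M(J)/J$ be the associated trivial extension. Kasparov's theorem \cite[Theorem 6]{Kasparov} (see also \cite[Section 15.12]{Blackadar}) says that $\sigma\rho_0$ is absorbing. Therefore $\tau\rho\oplus\sigma\rho_0$ is a trivial extension. In other words, if $E$ is the extension of $D^m\oplus C(\Omega)$ by $M_2(J)$ with Busby invariant $(d,f)\mapsto\tau(d)\oplus\sigma(f)$, then $(\rho,\rho_0)$ lifts to a homomorphism $\iota\colon C(X)\to E$. This lift is injective because $\rho_0$ is.

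Put $B=\iota(1)E\iota(1)$ and $J_0=\iota(1)M_2(J)\iota(1)$. We have an extension
\[
0\longrightarrow J_0\longrightarrow B\longrightarrow D^m\oplus C(\Omega)\longrightarrow0,
\]
so $B$ is separable and nuclear. The ideal $J_0$ is hereditary in $M_2(J)$. Thus it has real rank zero, and is either zero or full in $M_2(J)$. In both cases $K_1(J_0)\to K_1(M_2(J))$ is injective. By naturality, the exponential map $\partial$ of the displayed extension satisfies
\begin{equation}\label{eq:kernel}
\ker\partial=\Delta\oplus K_0(C(\Omega)).
\end{equation}
It follows that the $m$ coordinate maps $\pi_j\colon B\to D$ induce the same homomorphism $\chi\colon K_0(B)\to\Q$. If $a$ vanishes on $F_j$ and $p\precsim\iota(a)$, then $\pi_j(p)=0$. This proves (a).

Suppose that the condition in (b) holds, and let $h\in M_n(C(X))_{\sa}$. The element $\rho_j^{(n)}(h)$ is invertible exactly when $h$ is invertible on $F_j$. If this happens for $i$ and $j$, then $1_{(0,\infty)}(h)$ is a projection over $F_i\cup F_j$. Hence all the invertible $\rho_j^{(n)}(h)$ have the same class $[\rho_j^{(n)}(h)]_+=c$; if there are none, put $c=0$. Apply Lemma~\ref{lem:pi} in the remaining copies of $M_n(D)$, and use real rank zero of $M_n(C(\Omega))$. By \eqref{eq:kernel}, the image of $\iota^{(n)}(h)$ in the quotient is a limit of invertible self-adjoint elements $b$ with $\partial[b]_+=0$. These have self-adjoint lifts converging to $\iota^{(n)}(h)$, and Lemma~\ref{lem:lift} applies to each lift. So $\iota^{(n)}$ has real rank zero.

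Conversely, suppose that $\iota^{(n)}$ has real rank zero, and let $p\in M_n(C(F_i\cup F_j))$ be a projection. Extend $2p-1$ to some $h\in M_n(C(X))_{\sa}$, and choose an invertible self-adjoint $y$ with $\norm{y-\iota^{(n)}(h)}<1$. The line segment from $\pi_i^{(n)}(y)$ to the symmetry $\rho_i^{(n)}(h)$ consists of invertible elements, so $\chi[y]_+=\mu_i(p)$. Likewise $\chi[y]_+=\mu_j(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $F_1=F_2=\CP^n$ be the base of the cone. Identify $H^*(\CP^n;\Z)$ with $\Z[x]/(x^{n+1})$ and $H^2(\CP^n;\Z)$ with $\Z$. Put $\mu_1=\rank$ and $\mu_2=\rank+c_1$, where $c_1$ is the first Chern class. Since $X$ is contractible, Proposition~\ref{prop:extension} applies. The map $\iota^{(k)}$ has real rank zero exactly when $c_1$ vanishes on all projections in $M_k(C(\CP^n))$.

For $k>n$, the tautological line bundle violates this condition. Let $k\le n$ and let $p\in M_k(C(\CP^n))$ be a projection. The total Chern classes of $p$ and $1-p$ are polynomials whose product is $1$ modulo $x^{n+1}$. That product has degree at most $k$, so it equals $1$ in $\Z[x]$. Thus $c_1(p)=0$.
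\end{proof}

\section{The three-term obstruction}\label{sec:factor}

The first lemma is a relative form of Zhang's Riesz decomposition \cite{ZhangRiesz}.

\begin{lemma}\label{lem:riesz}
Let $\theta\colon A\to B$ have real rank zero. Suppose that $e\in A$ is a projection and $e\precsim b\oplus c$, where $b,c\in A_+$. Then $\theta(e)=p+q$ for projections $p,q\in B$ with $p\precsim\theta(b)$ and $q\precsim\theta(c)$.
\end{lemma}

\begin{proof}
Write $e=x^*bx+y^*cy$ with $x,y\in A$, and put $h=\theta(x^*bx)$. Choose a projection $p\in\Her(h)$ with $\norm{h-ph}<1/2$. Then $p\precsim\theta(b)$, and $p\le\theta(e)$ because $h\le\theta(e)$. The projection $q=\theta(e)-p$ satisfies $q\theta(y^*cy)q=q-qhq\ge q/2$, so $q\precsim\theta(c)$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $\iota\colon A\to B$ be a unital homomorphism, and let $a_1,a_2,a_3\in A_+$ have invertible sum. Suppose that $\chi$ is a homomorphism from $K_0(B)$ to an abelian group such that $\chi[1]\ne0$, while $\chi[p]=0$ for every projection $p\in B$ with $p\precsim\iota(a_j)$ for some $j$.

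Then $\iota$ is not a point-norm limit of compositions of two real rank zero homomorphisms, and it is not approximately Murray--von Neumann equivalent to such a composition. In particular, $\iota$ does not approximately factor through real rank zero algebras.
\end{proposition}

\begin{proof}
Choose $\delta>0$ such that the elements $b_j=(a_j-\delta)_+$ still have invertible sum. If either assertion fails, there are real rank zero homomorphisms $\alpha\colon A\to C$ and $\beta\colon C\to B$, and a contraction $v\in B$, such that $\eta=\beta\alpha$ satisfies
\[
\eta(1)\sim1_B,\qquad \norm{v^*\iota(a_j)v-\eta(a_j)}<\delta\quad(j=1,2,3).
\]
For the first assertion, take $v=1$. For the second, take $v=v_\lambda$ with $\lambda$ large; here $x_\lambda=v_\lambda\eta(1)$ satisfies $x_\lambda^*x_\lambda\to\eta(1)$ and $x_\lambda x_\lambda^*\to1_B$, which gives $\eta(1)\sim1_B$. In both cases $\eta(b_j)\precsim\iota(a_j)$.

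Since $1_A\precsim b_1\oplus(b_2+b_3)$, Lemma~\ref{lem:riesz} gives $\alpha(1)=p_1+q$ with $p_1\precsim\alpha(b_1)$ and $q\precsim\alpha(b_2)\oplus\alpha(b_3)$. Applying the lemma to $\beta$ gives $\beta(q)=p_2+p_3$ with $p_j\precsim\eta(b_j)$ for $j=2,3$. Consequently
\[
\chi[1]=\chi[\beta(p_1)]+\chi[p_2]+\chi[p_3]=0,
\]
which is a contradiction.
\end{proof}

\section{Commutative domains}\label{sec:domains}

Recall that $\check H^1(X;\Z)=0$ if and only if every continuous map $X\to\T$ has a continuous logarithm. From now on, $T_1,T_2,T_3$ are the three closed arcs into which the cube roots of unity divide $\T$. The union of any two is an arc, and $T_1\cap T_2\cap T_3=\emptyset$.

\begin{lemma}\label{lem:cut}
Let $\theta\colon A\to B$ be a unital real rank zero homomorphism, and let $\ell\in A$ be a positive contraction. There is a self-adjoint contraction $z\in\Her(\theta(\ell-\ell^2))$ such that $\theta(\ell)+z$ is a projection.
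\end{lemma}

\begin{proof}
Put $a=\theta(\ell)$ and $H=\Her(a-a^2)$. Choose a projection $p\in\Her(a)$ with $\norm{(1-p)a}<1/5$, and set $y=1-(1-a)(1-p)(1-a)$. Then $\norm{y-p}<1/2$, so $P=1_{(1/2,\infty)}(y)$ is a projection in $C^*(y)$. Moreover,
\[
y-a=(a-a^2)+(1-a)p(1-a)\in H.
\]
Now $H$ is an ideal in $C^*(1,a)+H$, and $a$ is a projection modulo $H$. Hence $z=P-a$ belongs to $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i)$\Rightarrow$(ii). Let $\theta\colon C(X)\to B$ be unital of real rank zero, let $\mathcal F\subseteq C(X)$ be finite, and let $\varepsilon>0$. Since $\dim X\le1$, there are a partition of unity $f_1,\dots,f_m$ and points $x_1,\dots,x_m\in X$ with two properties. At most two of the $f_i$ are nonzero at any point, and $|f(x)-f(x_i)|<\varepsilon$ whenever $f\in\mathcal F$ and $f_i(x)>0$.

The open sets $U_{ij}=\{f_if_j>0\}$, for $i<j$, are disjoint. On the boundary of $U_{ij}$, the function $f_i$ takes only the values $0$ and $1$. So the function equal to $\exp(2\pi\mathrm if_i)$ on $U_{ij}$ and to $1$ elsewhere is continuous. By (i), it has the form $\exp(2\pi\mathrm ih)$ with $h\in C(X,\R)$. Then $U_{ij}$ is the disjoint union of finitely many sets $\{k<h<k+1\}$ with $k\in\Z$. On such a set, $f_i$ agrees with $\min(1,(h-k)_+)$.

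Doing this for all pairs produces finitely many disjoint nonempty open sets $V_\nu$ whose union is $\bigcup U_{ij}$, together with indices $i(\nu)<j(\nu)$ and continuous functions $\ell_\nu\colon X\to[0,1]$, such that
\[
V_\nu=\{0<\ell_\nu<1\},\qquad \ell_\nu=f_{i(\nu)}=1-f_{j(\nu)}\ \text{ on }V_\nu.
\]
Let $z_\nu$ be given by Lemma~\ref{lem:cut} for $\ell_\nu$. The $z_\nu$ are mutually orthogonal, and $\theta(f)z_\nu$ depends only on $f|_{V_\nu}$. That $\theta(\ell_\nu)+z_\nu$ is a projection means that
\begin{equation}\label{eq:z}
z_\nu^2+\theta(\ell_\nu-\tfrac12)z_\nu+z_\nu\theta(\ell_\nu-\tfrac12)=\theta(\ell_\nu-\ell_\nu^2).
\end{equation}
Define
\[
p_i=\theta(f_i)+\sum_{i(\nu)=i}z_\nu-\sum_{j(\nu)=i}z_\nu.
\]
If $z_\nu$ occurs here with the sign $\pm$, then $f_i-\frac12=\pm(\ell_\nu-\frac12)$ on $V_\nu$. Hence \eqref{eq:z} gives
\[
p_i^2-p_i=\theta(f_i^2-f_i)+\sum_{\nu\,:\,i\in\{i(\nu),j(\nu)\}}\theta(\ell_\nu-\ell_\nu^2)=0.
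\]
The projections $p_i$ sum to $1$, so $\varphi(f)=\sum_if(x_i)p_i$ is a homomorphism with finite-dimensional range. For $f\in\mathcal F$, the difference
\[
\varphi(f)-\theta(f)=\theta\Bigl(\sum_if(x_i)f_i-f\Bigr)+\sum_\nu\bigl(f(x_{i(\nu)})-f(x_{j(\nu)})\bigr)z_\nu
\]
has norm at most $3\varepsilon$, by orthogonality of the $z_\nu$.

(ii)$\Rightarrow$(iii). Finite-dimensional algebras have real rank zero.

(iii)$\Rightarrow$(i). Suppose that (i) fails. Then there are a closed set $F\subseteq X$ and a continuous map $w\colon F\to\T$ with no continuous logarithm. Indeed, if $\check H^1(X;\Z)\ne0$, take $F=X$. If $\dim X\ge2$, some map from a closed subset of $X$ to $\T$ does not extend to $X$ \cite[Theorem VI 4]{HW}, and by Tietze's theorem such a map has no logarithm.

No nonzero power of $w$ has a logarithm, since otherwise $w$ would be the product of an exponential and a locally constant function. Taking determinants shows that $[w]$ has infinite order in $K^1(F)$. Choose a homomorphism $\xi\colon K^1(F)\to\Q$ with $\xi[w]=1$.

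For a closed arc $T\subseteq\T$, choose a map $\gamma\colon\T\to\T$ of degree one which equals $1$ outside $T$. If $p$ is a matrix-valued projection over $w^{-1}(T)$, then $1+(\gamma\circ w-1)p$, extended by $1$, is a continuous unitary over $F$. Its $K^1$-class is additive in $p$ and invariant under homotopies of $p$. It is independent of $\gamma$, since any two choices are homotopic through such maps. Applying $\xi$, we obtain a homomorphism
\[
\mu_T\colon K^0(w^{-1}(T))\to\Q,\qquad \mu_T(1)=1.
\]
If $T\subseteq T'$, the same $\gamma$ serves for both arcs. Hence $\mu_T(p)=\mu_{T'}(p)$ for projections $p$ over $w^{-1}(T')$.

Put $F_j=w^{-1}(T_j)$ and $\mu_j=\mu_{T_j}$. The $F_j$ are nonempty because $w$ is surjective. Every projection $p$ over $F_i\cup F_j$, of any matrix size, satisfies
\[
\mu_i(p)=\mu_{T_i\cup T_j}(p)=\mu_j(p).
\]
Proposition~\ref{prop:extension} therefore gives a unital inclusion of complete real rank zero into a separable nuclear algebra. The functions $a_j=\operatorname{dist}(\,\cdot\,,F_j)$ have invertible sum, since $F_1\cap F_2\cap F_3=\emptyset$. By Propositions~\ref{prop:extension}(a) and~\ref{prop:obstruction}, the inclusion does not approximately factor through real rank zero algebras.
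\end{proof}

\section{Simple examples}\label{sec:examples}

In this section $X$ is compact and metrisable, and we fix an embedding $\T\subseteq X$. So far, the vanishing of $\chi$ has been enforced by ideals. We now enforce it by Euler classes, taking $\chi$ to be the rank modulo $2$. Projections are identified with the vector bundles given by their ranges.

\subsection{The inductive system}
Put $I_1=[0,1]$, $I_2=[2,3]$, $I_3=[4,5]$ and $I=I_1\cup I_2\cup I_3$. Choose a continuous map $g\colon[0,5]\to\T$ which sends $I_j$ onto $T_j$ and is constant on $[1,2]$ and on $[3,4]$. Let $m_k=2\cdot5^k$ and $N_k=2m_k+2$. Define pointed spaces by
\[
Z_0=\{*\},\qquad Z_{k+1}=Z_k\times Z_k\times Z_k\times\HP^{m_k},
\]
and put
\[
Y_k'=([0,5]\times\{*\})\cup(I\times Z_k),\qquad Y_k=X\sqcup Y_k'.
\]
The space $Y'_k$ is connected. Let $g_k\colon Y_k\to X$ and $\lambda_k\colon Y_{k+1}\to Y_k$ be the identity on $X$, and elsewhere set
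\[
g_k(s,z)=g(s),\qquad \lambda_k(s,z_0,z_1,z_2,v)=(s,z_0).
\]
These maps are surjective, and $g_k\lambda_k=g_{k+1}$.

For $v\in\HP^{m_k}$, let $q(v)\in M_{N_k}$ be the rank two projection of $\mathbb H^{m_k+1}=\C^{N_k}$ onto the quaternionic line $v$. We choose the base point so that $q(*)=\diag(1,1,0,\dots,0)$. Define a projection $q_k$ over $Y_{k+1}$ by $q_k(s,z_0,z_1,z_2,v)=q(v)$ and $q_k|_X=q(*)$.

Choose a sequence $(s_k)$ with every tail dense in $I$, and let $j(k)$ be the index with $s_k\in I_{j(k)}$. Choose also $y_k\in Y_k$ such that, for each $l$, every tail of the sequence $(\lambda_l\cdots\lambda_{k-1}(y_k))_{k>l}$ is dense in $Y_l$. This is possible because the $Y_l$ are second countable and the $\lambda_k$ are surjective.

For $f\in C(Y_k)$ and $y\in Y_{k+1}$, define $\Psi_k(f)(y)\in M_{N_k}$ as follows. If $y=(s,z_0,z_1,z_2,v)$ with $s\in I_{j(k)}$, put
\[
\Psi_k(f)(y)=\diag(f(s_k,z_1),f(s_k,z_2),0,\dots,0).
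\]
Otherwise, put $\Psi_k(f)(y)=f(s_k,*)q_k(y)$. The boundary of $I_{j(k)}\times Z_{k+1}$ in $Y_{k+1}$ lies in $[0,5]\times\{*\}$, where the two formulas agree. Thus $\Psi_k(f)$ is continuous, and
\[
\Phi_k(f)=(f\circ\lambda_k)\oplus\Psi_k(f)\oplus f(y_k)q_k
\]
defines a monomorphism $C(Y_k)\to M_{2N_k+1}(C(Y_{k+1}))$. We use the same symbols for the amplifications of $\Psi_k$ and $\Phi_k$.

Set $P_0=1\in C(Y_0)$ and $P_{k+1}=\Phi_k(P_k)$. Then $P_k$ has constant rank $5^k$. Let $B_k$ be the algebra of continuous endomorphisms of the bundle $P_k$, and let $B=\varinjlim(B_k,\Phi_k)$. This is a separable unital AH algebra. The map $f\mapsto f\circ g_0$ induces unital monomorphisms $\iota_k\colon C(X)\to B_k$ and $\iota\colon C(X)\to B$.

\begin{lemma}\label{lem:simple}
The algebra $B$ is simple and has a unique tracial state.
\end{lemma}

\begin{proof}
Let $0\ne a\in B_l$. Its image $a'$ in $B_k$ has $a\circ\lambda_l\cdots\lambda_{k-1}$ as a direct summand, so $a'(y_k)\ne0$ for some $k>l$. Then $\Phi_k(a')$ vanishes nowhere, and is therefore full in $B_{k+1}$. This proves simplicity.

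For self-adjoint $a\in B_k$, let $\widehat a\in C(Y_k,\R)$ be its normalised pointwise trace. Each value of $\widehat{\Phi_k(a)}$ is an average of five values of $\widehat a$, two of which are $\widehat a(y_k)$. So applying $\Phi_k$ multiplies $\max\widehat a-\min\widehat a$ by at most $3/5$. Every tracial state of $B_k$ sends $a$ into $[\min\widehat a,\max\widehat a]$. Hence $B$ has at most one tracial state, and it has one because each $B_k$ does.
\end{proof}

\subsection{Parity}
Choose $a_j\in C(X)_+$ with zero set $T_j$, so that $a_1+a_2+a_3$ is invertible. A projection $p$ in a matrix algebra over $B_k$ has some constant rank $r$ on $Y'_k$. The rank of $\Phi_k(p)$ on $Y'_{k+1}$ is $3r+2\rank p(y_k)$, which has the same parity. Thus the rank on $Y_k'$ induces a homomorphism
\[
\chi\colon K_0(B)\to\Z/2,\qquad\chi[1]=1.
\]

\begin{lemma}\label{lem:parity}
If $p\in B$ is a projection with $p\precsim\iota(a_j)$, then $\chi[p]=0$.
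\end{lemma}

\begin{proof}
Fix $j$, and write $\eu$ for the rational Euler class. We claim that there is a projection $Q_k$ over $Z_k$ such that $\eu(Q_k)\ne0$ and the range of $\iota_k(a_j)(s,z)$ is contained in that of $Q_k(z)$ for all $(s,z)\in I_j\times Z_k$.

For $k=0$, take the zero bundle, whose Euler class is $1$. Given $Q_k$, the formula for $\Phi_k$ allows us to take $Q_{k+1}(z_0,z_1,z_2,v)$ to be, up to zero summands,
\[
\begin{cases}
Q_k(z_0)\oplus Q_k(z_1)\oplus Q_k(z_2)\oplus(P_k(y_k)\otimes q(v))&\text{if }j=j(k),\\
Q_k(z_0)\oplus(P_k(s_k,*)\otimes q(v))\oplus(P_k(y_k)\otimes q(v))&\text{if }j\ne j(k).
\end{cases}
\]
In the first case we have used that $s_k\in I_j$. Recall that $H^*(\HP^{m_k};\Q)=\Q[u]/(u^{m_k+1})$, where $u=\eu(q)$ has degree $4$. In the two cases, $\eu(Q_{k+1})$ is respectively
\[
\eu(Q_k)\times\eu(Q_k)\times\eu(Q_k)\times u^{5^k}
\quad\text{and}\quad
\eu(Q_k)\times1\times1\times u^{2\cdot5^k}.
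\]
Both classes are nonzero by the K\"unneth theorem, and the claim follows.

If $V$ is a subbundle of $Q_k$, then $\eu(V)\eu(Q_k\ominus V)\ne0$. Hence $H^{2\rank V}(Z_k;\Q)\ne0$. The cohomology of $Z_k$ is concentrated in degrees divisible by $4$, so $V$ has even rank.

Now write $p=x^*\iota(a_j)x$. Approximating $p$ and $x$ at a finite stage, we find a projection $p'\in B_k$ which is equivalent to $p$ and satisfies $p'\precsim\iota_k(a_j)$ in $B_k$. For $s\in I_j$, the restriction of $p'$ to $\{s\}\times Z_k$ is then isomorphic to a subbundle of $Q_k$. So $p'$ has even rank on $Y_k'$.
\end{proof}

\subsection{Real rank zero at every level}
We first record the form of $\iota_k$. There are points $x_l\in X$ and mutually orthogonal projections $e,G_1,\dots,G_L\in B_k$, with sum $1$, such that
\begin{equation}\label{eq:form}
\iota_k(f)=(f\circ g_k)e+\sum_lf(x_l)G_l.
\end{equation}
Here $e$ is constant of rank one. For each $i<k$, the sum contains the following two terms, and all these terms are distinct:
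\begin{enumerate}
\item[(1)] a term with $x_l=g(s_i)$, where $G_l$ has rank two and is constant on $I_{j(i)}\times Z_k$;
\item[(2)] a term with $x_l=g_i(y_i)$, where $G_l$ has rank two and is constant on $X$.
\end{enumerate}
This follows by induction. Indeed,
\[
\Phi_k((f\circ g_k)e)=(f\circ g_{k+1})(e\circ\lambda_k)\oplus f(g(s_k))\Psi_k(e)\oplus f(g_k(y_k))(e\otimes q_k),
\]
and each $\Phi_k(G_l)$ splits as the sum of $G_l\circ\lambda_k$ and another projection.

\begin{proposition}\label{prop:complete}
The map $\iota$ has complete real rank zero.
\end{proposition}

\begin{proof}
Let $h\in M_n(C(X))_{\sa}$ and $\varepsilon>0$. After adding an arbitrarily small scalar, we may assume that $h$ is invertible at $g(0),g(1),\dots,g(5)$. We show that $\iota_k^{(n)}(h)$ is within $3\varepsilon$ of an invertible self-adjoint element for some $k$. We may assume that $h$ is not invertible. Let $S$ be the set of $j$ such that $h$ is singular at some point of $T_j$.

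The set $U$ of points at which $h$ has an eigenvalue in $(-\varepsilon,\varepsilon)$ is open and nonempty, and it meets $T_j$ for each $j\in S$. So, for $k$ large, we can select from \eqref{eq:form} the following terms, all with $x_l\in U$: first $n$ terms of type (2), and then, for each $j\in S$, $2n$ terms of type (1) with $j(i)=j$. For each selected term, choose a rank one projection $r_l\in M_n$ onto an eigenvector of $h(x_l)$ with eigenvalue in $(-\varepsilon,\varepsilon)$. Summing the projections $r_l\otimes G_l$ within each group gives mutually orthogonal bundles
\begin{itemize}
\item $W_0$, of rank $2n$ and trivial over $X$;
\item $W_j$ for $j\in S$, of rank $4n$ and trivial over $I_j\times Z_k$.
\end{itemize}
Let $W$ be their sum, and put $H=h\circ g_k$, acting on the trivial bundle $\C^n\otimes e=\C^n$. In the matrices $h(x_l)$, replace the chosen eigenvalues by $0$ and all other zero eigenvalues by $\varepsilon$. This shows that $\iota_k^{(n)}(h)$ is within $\varepsilon$ of $H\oplus0_W\oplus R$, with $R$ invertible and self-adjoint. It remains to find an invertible self-adjoint endomorphism of $\C^n\oplus W$ within $2\varepsilon$ of $H\oplus0_W$.

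Choose a continuous function $\kappa\colon\R\to[-1,1]$ with $t\kappa(t)>0$ for $t\ne0$, which agrees with the sign function on the spectra of $h(g(0)),\dots,h(g(5))$. For a function $b$ with values in $[0,1]$, put
\[
L_b=\begin{pmatrix}H&\varepsilon b\\ \varepsilon b&-\varepsilon\kappa(H)\end{pmatrix}.
\]
This is within $2\varepsilon$ of $H\oplus0$. Consider a point where $b>0$ or $H$ is invertible. Diagonalising $H$ at that point splits $L_b$ into $2\times2$ blocks with determinants $-\varepsilon t\kappa(t)-\varepsilon^2b^2<0$, where $t$ runs over the eigenvalues of $H$. So $L_b$ is invertible there, with exactly $n$ positive eigenvalues.

Over $X$, choose a trivial subbundle $\C^n\subseteq W_0$. Use $L_1$ on $\C^n\oplus\C^n$, and $\varepsilon$ on the rest of $W$.

To treat $Y'_k$, note that $\bigcup_{j\notin S}T_j$ is connected or empty, because the arcs meet pairwise. So $h$ has a constant number $c$ of positive eigenvalues on this set; if the set is empty, put $c=0$. Define the endomorphism over $I_j\times Z_k$ as follows.
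\begin{itemize}
\item If $j\notin S$, use $H$ on $\C^n$, $\varepsilon$ on $W_0$, and $-\varepsilon$ on the rest of $W$.
\item If $j\in S$, trivialise $W_j$ as $\C^n\oplus\C^{n+c}\oplus\C^{2n-c}$. Use $L_b$, with $b(s,z)=|\sin\pi s|$, on the sum of $\C^n$ and the first summand. Use $\varepsilon$ on the second summand, and $-\varepsilon$ on the rest of $W$.
\end{itemize}
In both cases the result is invertible, with $c+2n$ positive eigenvalues at every point. At $(s,*)$, for $s=1,2,3,4$, it has the form $H\oplus\varepsilon\Sigma_s$, where $\Sigma_s$ is a self-adjoint unitary on the fibre of $W$.

Over $[1,2]\times\{*\}$, the matrix $H$ is constant and invertible, and $W$ is trivial. Counting positive eigenvalues shows that $\Sigma_1$ and $\Sigma_2$ have the same signature. They are therefore joined by a path $(\Sigma_s)$ of self-adjoint unitaries, and we use $H\oplus\varepsilon\Sigma_s$ over this interval. The same argument applies over $[3,4]\times\{*\}$. This defines the required endomorphism on all of $Y_k$.
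\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:simple}, the AH algebra $B$ is simple and has a unique tracial state. The unital monomorphism $\iota$ has complete real rank zero by Proposition~\ref{prop:complete}. Lemma~\ref{lem:parity} verifies the hypothesis of Proposition~\ref{prop:obstruction}, so $\iota$ does not approximately factor through real rank zero algebras.
\end{proof}

All the domains considered here are commutative, and we leave the following open.

\begin{question}
Does every unital inclusion of complete real rank zero between two simple $C^*$-algebras approximately factor through real rank zero $C^*$-algebras?
\end{question}

\end{document}
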